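# Free boundary minimal surfaces of unbounded genus from a saddle point in two variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ketover's theorem on free boundary minimal surfaces in the unit ball that converge to the union of the disc and the critical catenoid, including the strict area bound. We cut the disc and the catenoid along their common circle and reglue the four pieces into a Riemann surface with two length parameters. We minimize Dirichlet energy on this surface and choose the two lengths at a saddle point of the minimum energy.

## 1. Introduction

Write $\mathbb R^3=\mathbb C\times\mathbb R$, with coordinates $(w,z)$. Let $B$ be the closed unit ball and $D=B\cap\{z=0\}$. Define $T_*,r_*,S_*>0$ by
$$T_*\tanh T_*=1,\qquad r_*=e^{-S_*}=(\cosh^2T_*+T_*^2)^{-1/2}.$$
The critical catenoid is $C=\{r_*(\cosh t\,e^{i\theta},t):|t|\le T_*\}$. We write $|\Sigma|$ for the area of $\Sigma$.

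For $n\ge2$ put $\alpha=\pi/(2n)$ and
$$\iota(w,z)=(\bar w,-z),\qquad \mu_\pm(w,z)=(e^{\pm2i\alpha}\bar w,z).$$
These maps generate the antiprismatic group $G_n$, of order $4n$. Its rotations form the dihedral group $\mathbb D_n$, generated by $\iota$ and the rotation by $2\pi/n$ about the $z$-axis.

**Theorem 1** (Ketover [K, Theorem 1.1]). *For each $g\ge1$ there is a $\mathbb D_{g+1}$-invariant embedded free boundary minimal surface $\Sigma_g\subset B$ that is not a flat disc and satisfies $|\Sigma_g|<|D|+|C|$. For large $g$ it has genus $g$ and three boundary components. As $g\to\infty$, $\Sigma_g\to D\cup C$ as varifolds.*

We deduce this from the following statement.

**Theorem 2.** *There is $n_0\ge3$ such that for every $n\ge n_0$ there is a connected, properly embedded, $G_n$-invariant free boundary minimal surface $\Xi_n\subset B$ of genus $n-1$ with three boundary components. It contains the horizontal diameters at angles $k\pi/n$ and satisfies $|\Xi_n|<|D|+|C|$. As $n\to\infty$, $\Xi_n\to D\cup C$ as varifolds.*

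*Proof of Theorem 1.* Take $\Sigma_g=\Xi_n$, where $n$ is the least multiple of $g+1$ with $n\ge n_0$. Then $\mathbb D_{g+1}\subset G_n$ for every $g\geq 1$, and $n=g+1$ for large $g$. ∎

For the finitely many small $g$, Theorem 1 prescribes no topology, and our $\Sigma_g$ then has genus greater than $g$.

### Previous proofs

Ketover attributes the conjecture that these surfaces exist to Fraser and Schoen. I know of two constructions.

* **Min-max.** Ketover [K] uses equivariant Simon–Smith theory. This requires regularity of min-max varifolds along the symmetry axes, genus bounds, a width estimate, and a classification of the possible limits as $g\to\infty$. Carlotto, Schulz and Wiygul [CSW, Appendix D] supplied a missing step in that classification. Franz and Schulz [FrS, §2] later showed that the min-max surface has genus exactly $g$ for every $g$. That refinement is not part of Theorem 1 and is not reproved here.
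* **Gluing.** Kapouleas and Li [KL] desingularize $D\cup C$ for large genus with bent Scherk towers. They use linear estimates in weighted Hölder spaces and a fixed point argument. Their Theorem 1.1 gives the limit of the areas but does not state the strict inequality.

Karpukhin, Kusner, McGrath and Stern [KKMS] realize every topological type by eigenvalue optimization. Those surfaces have area below $2\pi$, so they do not approach $D\cup C$.

### What is new

The contribution is the proof. It rests on two observations.

1. The singular surface $D\cup C$ is itself the image of a piecewise conformal map from a smooth Riemann surface of genus $n-1$. This map is an exact competitor for the Dirichlet energy, and it gives both the limit and the strict area bound.
2. For each conformal structure, the equivariant energy minimizer is unique after a sign normalization. The minimum energy is therefore a $C^1$ function of two real parameters. As $n\to\infty$ it converges to an elementary function with a nondegenerate saddle.

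The topology is fixed from the start. The proof needs no varifold regularity theory, genus bounds, Scherk towers or analysis of the Jacobi operator.

Several ideas are classical. Minimizing energy first and varying the conformal structure afterwards goes back to Douglas and Courant, and Courant also found unstable minimal surfaces by finite-dimensional reduction (see [Co]). The use of a holomorphic quadratic differential follows Hopf and Nitsche. The nodal arguments in §6 follow Radó and Kneser, and Step 4 there adapts the star-shapedness argument of Fraser and Schoen [FS, Proposition 8.1].

### Tools

Besides textbook facts about Sobolev spaces, linear elliptic equations and Riemann surfaces, we use the Morse lemma and two general results.

**Boundary regularity** (Scheven [S]; in this form [LP, Theorem 2 and Claim 3]). *Let $M$ be a compact Riemannian surface with smooth boundary. Let $X\in H^1(M,B)$ satisfy $|X|=1$ on $\partial M$. Suppose that $\int_M\nabla X\cdot\nabla V=0$ for all $V\in H^1\cap L^\infty(M,\mathbb R^3)$ with $V\cdot X=0$ on $\partial M$. Then $X$ is smooth up to $\partial M$, where its normal derivative is parallel to $X$.*

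*Moreover, there are universal constants $\varepsilon,K>0$ such that, if $\int|\nabla X|^2\le\varepsilon$ on the unit half-disc of a conformal boundary chart, then $\|\nabla X\|_{C^1}\le K$ on the half-disc of radius $1/2$.*

**Mountain pass in the plane** (a special case of [AR]). *Let $\phi\in C^1(\mathbb R^2)$ satisfy $|\nabla\phi|\to\infty$ at infinity. Let $m$ be the infimum of $\max_\gamma\phi$ over all paths $\gamma$ joining two given points. If $m$ exceeds the values of $\phi$ at both points, then $m$ is a critical value.*

## 2. The Riemann surface and the admissible maps

### The surface

Fix $p=(S,T)\in(0,\infty)^2$. Take four *sheets* with conformal coordinates $(t,\theta)$, where $\theta\in\mathbb R/2\pi\mathbb Z$:

* the closed unit disc $\Omega_{\rm in}$, with coordinate $\zeta=e^{t+i\theta}$, $t\le0$, and centre $o$;
* the cylinder $\Omega_{\rm out}=\{0\le t\le S\}$;
* two copies $\Omega_+$ and $\Omega_-$ of the cylinder $\{0\le t\le T\}$.

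Call the circle $t=0$ of each sheet its *seam*. Glue the seams, preserving $\theta$, as follows:

* where $\sin n\theta\ge0$, glue $\Omega_+$ to $\Omega_{\rm out}$ and $\Omega_-$ to $\Omega_{\rm in}$;
* where $\sin n\theta\le0$, glue $\Omega_+$ to $\Omega_{\rm in}$ and $\Omega_-$ to $\Omega_{\rm out}$.

Use $-t+i\theta$ as a holomorphic coordinate on $\Omega_{\rm out}$, and $t+i\theta$ on the other sheets. These coordinates match across the glued arcs. At each of the $2n$ seam points with $\sin n\theta=0$, four half-discs join cyclically with total angle $4\pi$, and a square root gives a chart.

We obtain a compact connected Riemann surface $M=M_{n,p}$ with three boundary circles. On each of them $\partial_t$ is the outward normal. The seams form a graph with $2n$ vertices and $4n$ edges, whose complement is a disc and three annuli. Hence $\chi(M)=1-2n$, and **$M$ has genus $n-1$**.

### The symmetries

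Let $\mu_\pm$ act on each sheet by $\theta\mapsto\pm2\alpha-\theta$. Let $\iota$ act by $\theta\mapsto-\theta$ while exchanging $\Omega_+$ and $\Omega_-$. These anticonformal involutions respect the gluing and define an action of $G_n$ on $M$. A fundamental domain is
$$P=\big(\Omega_+\cap\{|\theta|\le\alpha\}\big)\cup\big(\Omega_{\rm out}\cap\{0\le\theta\le\alpha\}\big)\cup\big(\Omega_{\rm in}\cap\{-\alpha\le\theta\le0\}\big).$$
This is a rectangle with two flaps attached along the two halves of one edge. It is a topological disc with five sides, in the following cyclic order:

* $L=\{\theta=0\}\subset\Omega_{\rm in}\cup\Omega_{\rm out}$, running from $o$ to a point $q\in\partial M$ and fixed by $\iota$;
* $\Gamma_0=P\cap\partial M\cap\Omega_{\rm out}$;
* $R_+=P\cap\{\theta=\alpha\}$, fixed by $\mu_+$;
* $\Gamma_1=P\cap\partial M\cap\Omega_+$;
* $R_-=P\cap\{\theta=-\alpha\}$, fixed by $\mu_-$ and ending at $o$.

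A map $X=(w,z)\in H^1(M,\mathbb R^3)$ is *equivariant* if $X\circ\gamma=\gamma\circ X$ for all $\gamma\in G_n$. By restriction and reflection, equivariant maps correspond to the $H^1$ maps on $P$ whose traces satisfy
$$X(L)\subset\mathbb R\times\{0\},\qquad w(R_\pm)\subset e^{\pm i\alpha}\mathbb R.\tag{1}$$

### Folding

Let $W=\{\rho e^{i\psi}:\rho\ge0,\ |\psi|\le\alpha\}$. Call an equivariant map *positive* if $X(P)\subset W\times[0,\infty)$. A positive map satisfies
$$|\arg(we^{-i\theta})|\le2\alpha\quad\text{wherever }w\ne0.\tag{2}$$
Since $2\alpha\le\pi/2$, any two positive maps satisfy $X\cdot Y\ge0$ on $M$.

Let $\tau$ be the continuous $\pi$-periodic function that is the identity on $[-\alpha,\alpha]$ and is affine on $[\alpha,\pi-\alpha]$. Since $|\tau'|\le1$, the map
$$(\rho e^{i\psi},z)\longmapsto(\rho e^{i\tau(\psi)},|z|)$$
is 1-Lipschitz. It preserves norms and the conditions (1). Compose an equivariant map $Y$ with it on $P$, and extend by symmetry. This *folds* $Y$ to a positive map $\hat Y$ with
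$$|\hat Y|=|Y|,\qquad|\nabla\hat Y|\le|\nabla Y|.$$

### The energy

Let $\mathcal A_n$ be the set of positive maps with $|X|=1$ on $\partial M$. Put
$$E_p(X)=\frac12\int_M|\nabla X|^2,\qquad e_n(p)=\inf_{\mathcal A_n}E_p.$$
By folding, $e_n(p)$ is also the infimum over all equivariant maps with $|X|=1$ on $\partial M$.

To compare different $n$ and $p$, write $t=\ell s$ on each cylinder of length $\ell\in\{S,T\}$. All our maps then belong to the fixed Hilbert space of $\mathbb R^3$-valued maps
$$\mathcal H=H^1(\Omega_{\rm in})\oplus H^1([0,1]\times S^1)^{\oplus3}.$$
The Dirichlet integral is conformally invariant and points are removable for $H^1$. So $H^1(M)$ is the subspace of $\mathcal H$ where the traces agree along the glued arcs. In particular, $\mathcal A_n$ is a weakly closed subset of $\mathcal H$ that does not depend on $p$. The parameter enters only through the energies of the cylinders, which are
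$$\frac12\iint\big(\ell^{-1}|X_s|^2+\ell\,|X_\theta|^2\big)\,ds\,d\theta.\tag{3}$$

Finally, let $\mathcal A_\infty\subset\mathcal H$ consist of the maps of the form $(f(t)e^{i\theta},h(t))$ on each sheet, with $f\ge0$, such that:

* the four traces on the seams agree, and $|X|=1$ on the three boundary circles;
* $h=0$ on $\Omega_{\rm in}$ and $\Omega_{\rm out}$;
* $f_+=f_-$ and $h_+=-h_-\ge0$, where the subscripts refer to $\Omega_\pm$.

Put $e_\infty(p)=\inf_{\mathcal A_\infty}E_p$. Directly from the definitions,
$$\mathcal A_\infty\subset\mathcal A_n\quad\text{for every }n.\tag{4}$$

## 3. The rotationally symmetric problem

**Lemma 3.** *For $p$ in a small closed disc $U$ centred at $p_*=(S_*,T_*)$, the energy $E_p$ has a unique minimizer $X_{\infty,p}$ in $\mathcal A_\infty$. It depends smoothly on $p$, and its last coordinate is not identically zero. The map $X_*=X_{\infty,p_*}$ parametrizes $D\cup C$ with multiplicity one. The function $e_\infty$ has a nondegenerate saddle at $p_*$, with value $|D|+|C|$.*

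*Proof.* The energy of a sheet is $\pi\int(f'^2+f^2+h'^2)\,dt$. Fix the values $r=f(0)\ge0$ and $a=f_+(T)\in[0,1]$. The unique minimizer with these values has $f''=f$ on each sheet and $h_+=\sqrt{1-a^2}\,t/T$. Its energy is $\pi J$, where
$$J=r^2+\frac{(r^2+1)\cosh S-2r}{\sinh S}+2\,\frac{(r^2+a^2)\cosh T-2ra}{\sinh T}+\frac{2(1-a^2)}T.$$
Completing squares gives
$$J=1+\frac2T+2a^2\Big(\tanh T-\frac1T\Big)+(1+\coth S)(r-e^{-S})^2+2\coth T\,\Big(r-\frac a{\cosh T}\Big)^2.$$

When $T=T_*$ the third term vanishes. Then $J$ is a strictly convex quadratic function of $(r,a)$, minimized at $r=e^{-S}$, $a=e^{-S}\cosh T_*$. For $S=S_*$ this point satisfies $r>0$ and $0<a<1$. Strict convexity and these inequalities persist for $p$ near $p_*$, which proves the assertions about $X_{\infty,p}$.

At $p_*$ the minimizer is $(r_*e^{t+i\theta},0)$ on $\Omega_{\rm in}$ and $\Omega_{\rm out}$, and $r_*(\cosh t\,e^{i\theta},\pm t)$ on $\Omega_\pm$. It parametrizes $D\cup C$ and is conformal on each sheet, so its energy is $|D|+|C|$.

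Along $T=T_*$ both squares vanish at the minimum. Therefore
$$e_\infty(S,T_*)=\pi\Big(1+\frac2{T_*}\Big),\qquad \partial_Te_\infty(S,T_*)=\pi\,\partial_TJ=\frac{2\pi}{T_*^2}\big(e^{2(S_*-S)}-1\big).$$
At $p_*$ this gives $\nabla e_\infty=0$, $\partial_S^2e_\infty=0$ and $\partial_S\partial_Te_\infty=-4\pi/T_*^2$. The Hessian thus has negative determinant. ∎

## 4. The minimizer is unique

**Lemma 4.** *For $2\le n<\infty$ and every $p$, the energy $E_p$ has a unique minimizer $X=X_{n,p}$ in $\mathcal A_n$. It is smooth and harmonic on $M$, satisfies $|X|<1$ in the interior, and satisfies $X_t=\lambda X$ on $\partial M$ for a smooth function $\lambda>0$. Moreover,*
$$Q(Y):=\int_M|\nabla Y|^2-\int_{\partial M}\lambda|Y|^2\,d\theta\ \ge\ 0\quad\text{for every equivariant }Y.\tag{5}$$

*Proof.* **Existence and regularity.** The direct method gives a minimizer $X\in\mathcal A_n$. By folding, it minimizes among all equivariant maps of unit length on $\partial M$. The harmonic extension of its boundary values is such a map, so $X$ is harmonic. Equivariance gives $X(o)=0$, and the maximum principle gives $|X|<1$ in the interior.

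Let $V\in H^1\cap L^\infty$ be equivariant, with $V\cdot X=0$ on $\partial M$. The maps
$$X^\delta=\frac{X+\delta V}{\sqrt{1+\delta^2|V|^2}}\tag{6}$$
are competitors, and $(X^\delta-X)/\delta\to V$ in $H^1$ as $\delta\to0$. Hence $\int\nabla X\cdot\nabla V=0$. Averaging over $G_n$ removes the assumption that $V$ is equivariant.

By boundary regularity, $X$ is smooth and $X_t=\lambda X$ on $\partial M$, with $\lambda$ smooth and $G_n$-invariant. Hopf's lemma applied to $|X|^2$ gives $\lambda>0$.

Green's formula now gives $Q(X,Y)=0$ for all $Y\in H^1(M,\mathbb R^3)$, where $Q(\cdot,\cdot)$ is the bilinear form of $Q$. Consequently
$$Q(Y-X)=Q(Y)-Q(X)=2E_p(Y)-2E_p(X)\quad\text{if }|Y|=1\text{ on }\partial M.\tag{7}$$

**Proof of (5).** Let $\sigma$ be the minimum of $\int|\nabla Y|^2$ over equivariant $Y$ with $\int_{\partial M}\lambda|Y|^2d\theta=1$. It is attained because the trace is compact, and by folding it is attained by a positive $Y$. Averaging test maps over $G_n$ shows that $Y$ solves the linear problem $\Delta Y=0$, $Y_t=\sigma\lambda Y$. So $Y$ is smooth, and Green's formula gives
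$$(1-\sigma)\int_{\partial M}\lambda\,X\cdot Y\,d\theta=0.$$

Suppose that $\sigma<1$. Since $X\cdot Y\ge0$, it follows that $X\cdot Y=0$ on $\partial M$. We may therefore take $V=Y$ in (6). Then (7) gives
$$0\le\delta^{-2}Q(X^\delta-X)\longrightarrow Q(Y)=\sigma-1,$$
a contradiction. Thus $\sigma\ge1$, which is (5).

**Uniqueness.** Let $X'=(w',z')\in\mathcal A_n$ be another minimizer. It too is smooth. Let $Y$ be the folding of $X'-X$. By (5) and (7),
$$0\le Q(Y)\le Q(X'-X)=0.$$
So $Y$ minimizes $Q$ among equivariant maps, and is therefore a smooth solution of $\Delta Y=0$, $Y_t=\lambda Y$.

At the point $q\in L\cap\partial M$, condition (1) and positivity force $X(q)=X'(q)=(1,0)$. Hence $Y(q)=0$, and so $Y_t(q)=0$. The first real coordinate of $Y$ is nonnegative on $P\cup\iota P$, which is a neighbourhood of $q$ in $M$. By Hopf's lemma it vanishes near $q$, and by analyticity it vanishes everywhere.

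The only point of $W$ with zero real part is $0$, so $w'=w$. Then $z'=\sqrt{1-|w|^2}=z$ on $P\cap\partial M$. By equivariance the harmonic maps $X$ and $X'$ have the same boundary values, so they coincide. ∎

## 5. Choosing the conformal structure

**Lemma 5.** *Let $p_k\to p$ in $U$. Suppose that either $n_k=n<\infty$ for all $k$, or $n_k\to n=\infty$. Then $X_{n_k,p_k}\to X_{n,p}$ strongly in $\mathcal H$.*

*Proof.* Write $X_k=X_{n_k,p_k}$. By (4), $X_{n,p}\in\mathcal A_{n_k}$ in both cases, so $E_{p_k}(X_k)\le E_{p_k}(X_{n,p})$. With (3) this gives
$$\limsup_k E_p(X_k)\le e_n(p).$$
Also $|X_k|\le1$. So every subsequence has a further subsequence converging weakly in $\mathcal H$ to some $X$, with strong $L^2$ convergence of the maps and of their traces.

It suffices to show that $X\in\mathcal A_n$. Indeed, lower semicontinuity and uniqueness then give $X=X_{n,p}$. The energies converge, so the convergence is strong.

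For $n<\infty$ the set $\mathcal A_n$ is weakly closed. Suppose $n=\infty$. Let $d_k$ be the difference of the seam traces of $X_k$ from $\Omega_+$ and from $\Omega_{\rm out}$, and let $d$ be its $L^2$ limit. We have $d_k\mathbf 1_{\{\sin n_k\theta>0\}}=0$, and the indicator functions converge weakly to $1/2$. Thus $d=0$. The same argument applies to the other glued pairs, so all four seam traces of $X$ agree.

Every angle is a limit of multiples of $2\pi/n_k$. So $X$ commutes with all rotations about the $z$-axis, and has the form $(f(t)e^{i\theta},h(t))$ on each sheet. By (2), $f$ is real and nonnegative. Positivity gives $h_+\ge0$. Equivariance under $\iota$ gives $f_+=f_-$, $h_+=-h_-$, and $h=0$ on the other two sheets. The condition $|X|=1$ on the boundary passes to the limit. Hence $X\in\mathcal A_\infty$. ∎

**Lemma 6.** *Each $e_n$ is $C^1$ on $U$, and $e_n\to e_\infty$ in $C^1(U)$. For finite $n$ we have $e_n<e_\infty$ on $U$ and, with $X=X_{n,p}$,*
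$$\partial_Se_n=\frac1{2S}\iint_{\Omega_{\rm out}}\big(|X_\theta|^2-|X_t|^2\big)\,dt\,d\theta,\qquad \partial_Te_n=\frac1T\iint_{\Omega_+}\big(|X_\theta|^2-|X_t|^2\big)\,dt\,d\theta.\tag{8}$$

*Proof.* For $n\le\infty$, minimality gives
$$(E_{p'}-E_p)(X_{n,p'})\le e_n(p')-e_n(p)\le(E_{p'}-E_p)(X_{n,p}).$$
The map $p\mapsto X_{n,p}\in\mathcal H$ is continuous by Lemmas 3 and 5. So $e_n$ is $C^1$, and its gradient is obtained by differentiating (3) in $\ell$ with the map held fixed. This gives (8).

By Lemma 5, if $n_k\to\infty$ and $p_k\to p$, then $e_{n_k}(p_k)\to e_\infty(p)$ and $\nabla e_{n_k}(p_k)\to\nabla e_\infty(p)$. Since $U$ is compact, this is $C^1$ convergence.

The last coordinate of $X_{\infty,p}\in\mathcal A_n$ vanishes on $\Omega_{\rm in}$ but not on all of the connected surface $M$. So $X_{\infty,p}$ is not harmonic on $M$, and is not the minimizer in $\mathcal A_n$. Thus $e_n(p)<e_\infty(p)$. ∎

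**Lemma 7.** *For large $n$, the function $e_n$ has a critical point $p_n$ such that $p_n\to p_*$ and $e_n(p_n)<|D|+|C|$.*

*Proof.* Put $c=|D|+|C|$. By Lemma 3 and the Morse lemma, there are coordinates $y=(y_1,y_2)$, $|y|<2\delta$, centred at $p_*$, in which $e_\infty=c+y_1^2-y_2^2$. Choose a smooth cutoff $0\le\chi\le1$, supported in $\{|y|<\delta\}$ and equal to $1$ near $0$. On $\mathbb R^2$ define
$$\eta_n=\chi\,(e_n-e_\infty),\qquad \phi_n=c+y_1^2-y_2^2+\eta_n.$$
By Lemma 6, $\eta_n\le0$, $\eta_n(0)<0$, and $\eta_n\to0$ in $C^1$.

At the two points $(0,\pm\delta)$ we have $\phi_n=c-\delta^2$. Every path joining them meets the line $y_2=0$, on which $\phi_n\ge c-\delta^2/2$ for large $n$. On the straight segment joining them, $\phi_n<c$. The mountain pass theorem therefore gives a critical point $y^n$ with $\phi_n(y^n)<c$.

Finally, $2|y^n|=|\nabla\eta_n(y^n)|\to0$. So $\phi_n=e_n$ near $y^n$ for large $n$. ∎

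From now on write $X_n=X_{n,p_n}$. By Lemma 5,
$$X_n\to X_*\quad\text{strongly in }\mathcal H.\tag{9}$$

**Lemma 8.** *The map $X=X_n$ is weakly conformal.*

*Proof.* Since $X$ is harmonic, its Hopf differential $\Phi=4\,\partial X\cdot\partial X$ is a holomorphic quadratic differential on $M$. In the coordinate $\pm t+i\theta$ of a cylinder, its coefficient is
$$\varphi=|X_t|^2-|X_\theta|^2\mp2i\,X_t\cdot X_\theta.$$
On $\partial M$ we have $X_t=\lambda X\perp X_\theta$, so $\varphi$ is real there. Hence $\Phi$ extends holomorphically to the double of $M$, which has Euler characteristic $2-4n$. If $\Phi\not\equiv0$, it has exactly $8n-4$ zeros on the double, counted with multiplicity.

By Cauchy's theorem, $\int_0^{2\pi}\varphi\,d\theta$ is independent of $t$ on each cylinder. Since $\nabla e_n(p_n)=0$, (8) shows that $\varphi$ has mean zero on each boundary circle.

Now $\varphi|_{\partial M}$ is $G_n$-invariant. One boundary circle is tiled by the $4n$ translates of $\Gamma_0$, and the other two by the $4n$ translates of $\Gamma_1$. So $\varphi$ has mean zero on each of these $8n$ arcs, and it vanishes at an interior point of each. This gives at least $8n$ zeros, so $\Phi\equiv0$. ∎

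## 6. Embeddedness

**Lemma 9.** *For large $n$, the map $X=X_n=(w,z)$ is an embedding.*

*Proof.* By Lemma 8, $X$ is an immersion wherever $dX\ne0$.

**Step 1: the boundary.** By (9), there is a fixed radius such that $\int|\nabla X_n|^2\le\varepsilon$ on every boundary half-disc of that radius, for all large $n$. The boundary regularity estimate and the Arzelà–Ascoli theorem show that the boundary values of $X_n$ converge in $C^1$ to those of $X_*$. The latter parametrize three disjoint round circles about the $z$-axis. So for large $n$:

* $X|_{\partial M}$ is an embedding, and its image lies in no plane;
* $w\ne0$ and $\partial_\theta\arg w>0$ on $\partial M$.

Fix such an $n\ge3$.

**Step 2: the centre.** Equivariance under $\mathbb D_n$ gives $w=\kappa\zeta+O(|\zeta|^2)$ near $o$, with $\kappa$ real. Since $w$ is harmonic on $\Omega_{\rm in}$,
$$\kappa=\frac1{2\pi}\int_{|\zeta|=1}\operatorname{Re}(we^{-i\theta})\,d\theta.$$
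By (2), the integrand is at least $|w|\cos2\alpha$. Also $w$ cannot vanish identically on this circle, since it would then vanish on $\Omega_{\rm in}$ and hence on $M$. So $\kappa>0$, and $X$ is an immersion at $o$.

**Step 3: the axes.** Let $G^+=\langle\mu_+,\mu_-\rangle$ and $A=G^+P$. The set $A$ consists of $\Omega_+$ and $2n$ flaps attached along consecutive arcs of its seam. The flaps lie alternately in $\Omega_{\rm out}$ and $\Omega_{\rm in}$. The frontier of $A$ in $M$ is the union $\mathcal L$ of the $2n$ arcs
$$L_k=\{\theta=k\pi/n\}\subset\Omega_{\rm in}\cup\Omega_{\rm out}.$$
The open set $A^\circ=A\setminus(\mathcal L\cup\partial M)$ is connected. The interior of $M$ is the disjoint union of $A^\circ$, $\iota A^\circ$ and $\mathcal L\setminus\partial M$.

We have $z=0$ on $\mathcal L$, $z\ge0$ on $A$, and $z\not\equiv0$. By the maximum principle, $z>0$ on $A^\circ$, and so $z<0$ on $\iota A^\circ$.

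The arc $L$ is smooth, since it lies in the fixed set of the anticonformal involution $\iota$. By Hopf's lemma, $dz\ne0$ on $L\setminus\{o,q\}$. So $X$ is an immersion along $L$, and $w|_L$ is a regular path in $\mathbb R$ from $0$ to $1$. By symmetry, $X$ maps each $L_k$ bijectively onto the horizontal radius at angle $k\pi/n$. In particular, $X$ is injective on $\mathcal L$.

**Step 4: the map $F=w/z:A^\circ\to\mathbb C$ is a local diffeomorphism.** Suppose this fails at $x\in A^\circ$. Then $X(x)$ and the image of $dX(x)$ do not span $\mathbb R^3$. So there is a vector $b\ne0$ such that the harmonic function $u=b\cdot X$ satisfies $u(x)=0$ and $du(x)=0$. By Step 1, $u\not\equiv0$.

We claim that *every component $N$ of $A\cap\{u\ne0\}$ meets $\mathcal L$.*

First, $Q(v)\ge0$ for every real function $v\in H^1(M)$ vanishing outside $A$. Indeed, for each $\gamma\in G^+$ the map $(0,v\circ\gamma)$ on $P$ satisfies (1). Applying (5) to its equivariant extension shows that the contribution of $\gamma P$ to $Q(v)$ is nonnegative.

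Now suppose that $N$ misses $\mathcal L$. Then $v=|u|\mathbf 1_N$ is Lipschitz on $M$ and vanishes outside $A$. Since $\Delta u=0$ and $u_t=\lambda u$ on $\partial M$, we have $Q(v)=\pm Q(u,v)=0$. So $v$ minimizes $Q$ among functions vanishing outside $A$, and is therefore harmonic in $A^\circ$. But $v\ge0$, $v\not\equiv0$ and $v(x)=0$, contradicting the maximum principle. This proves the claim.

Capping the circle $t=T$ of $\Omega_+$ turns $A\setminus\{o\}$ into a closed disc with $n$ boundary points removed. Regard this disc as a subset of the plane. The arcs $L_k\setminus\{o\}$ lie on its boundary in cyclic order.

On $L_k\setminus\{o\}$ the function $u$ has the sign of $b\cdot(e^{ik\pi/n},0)$. So the arcs on which $u>0$ are consecutive, and so are those on which $u<0$. Outside the disc we can therefore join the positive arcs to one another, and the negative arcs to one another, by two disjoint systems of curves. By the claim, this gives disjoint path-connected planar sets
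$$V_\pm\supset A\cap\{\pm u>0\},$$
neither of which contains $x$.

Near $x$ we have $u=\operatorname{Re}\xi^m$ in a suitable holomorphic coordinate $\xi$, with $m\ge2$. Join two different positive sectors by an arc in $V_+$, and close it up through $x$ to form a Jordan curve. This curve misses $V_-$ but has negative sectors on both sides. That contradicts the connectedness of $V_-$.

**Step 5: $F$ is injective.** Since $F$ is open, it maps the interior $P^\circ$ of the pentagon into the interior of $W$. It maps the open sides $R_\pm$ into the rays $e^{\pm i\alpha}[0,\infty)$. It does so locally injectively, hence strictly monotonically and without taking the value $0$.

The map $F$ is $G^+$-equivariant, and $W$ is a chamber of the reflection group $G^+$ acting on $\mathbb C$. The reflections in its two walls fix $R_+$ and $R_-$ respectively. So it suffices to show that $F$ is injective on $P^\circ$.

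By the above and Steps 1 and 3, $\psi=\arg w\in[-\alpha,\alpha]$ is continuous on $P\setminus\{o\}$. As we go around $\partial P$, it equals $0$ on $L$, increases to $\alpha$ along $\Gamma_0$, equals $\alpha$ on $R_+$, decreases to $-\alpha$ along $\Gamma_1$, and equals $-\alpha$ on $R_-$.

Fix $\beta\in(-\alpha,\alpha)$. The harmonic function $u=\operatorname{Im}(e^{-i\beta}w)$ has the sign of $\psi-\beta$ on $P\setminus\{o\}$. Hence $\partial P\cap\{u>0\}$ is a single arc. If $\beta\le0$, so is $\partial P\cap\{u<0\}$. If $\beta>0$, the latter set consists of two arcs abutting at $o$. These lie in one component of $P\cap\{u<0\}$, because Step 2 gives $\psi<\beta$ on a punctured neighbourhood of $o$ in $P$.

By the maximum principle, every component of $P\cap\{u\ne0\}$ meets $\partial P$. So $u$ has exactly two nodal domains in $P$, and hence in $P^\circ$.

By Step 4, the set $Z_\beta=P^\circ\cap\{u=0\}$ is a properly embedded one-dimensional submanifold of the open disc $P^\circ$. Each of its components separates the disc, so two components would leave at least three nodal domains. Thus $Z_\beta$ is connected.

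The map $F$ sends $Z_\beta$ locally injectively, hence injectively, into the ray $e^{i\beta}(0,\infty)$. Since $Z_\beta$ is the full preimage of that ray in $P^\circ$, and $\beta$ was arbitrary, $F$ is injective on $P^\circ$.

**Conclusion.** Steps 1–4 and symmetry show that $X$ is an immersion. It is injective on each of the four sets $\partial M$, $A^\circ$, $\iota A^\circ$ and $\mathcal L\setminus\partial M$. Their images are disjoint: the first lies in $\partial B$, and the others lie in the open ball with $z>0$, $z<0$ and $z=0$ respectively. So $X$ is an embedding. ∎

## 7. Proof of Theorem 2

For large $n$ let $\Xi_n=X_n(M_{n,p_n})$. By Lemmas 4, 8 and 9, $X_n$ is a conformal harmonic embedding into $B$, with $|X_n|=1$ exactly on $\partial M$ and with radial conormal there. So $\Xi_n$ is a properly embedded free boundary minimal surface.

By §2, it is connected and $G_n$-invariant, and has genus $n-1$ and three boundary components. It contains the stated diameters by Step 3 of Lemma 9. Conformality and Lemma 7 give
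$$|\Xi_n|=E_{p_n}(X_n)=e_n(p_n)<|D|+|C|.$$

It remains to prove varifold convergence. In the fixed coordinates on the four sheets, put $N_n=\partial_1X_n\times\partial_2X_n$, and define $N_*$ in the same way. By (9), $X_n\to X_*$ in $L^2$ and $N_n\to N_*$ in $L^1$. Also $N_*$ vanishes nowhere. Let $\omega$ be a continuous function of a point of $B$ and an unoriented plane. Dominated convergence along subsequences gives
$$\int_{\Xi_n}\omega(x,T_x\Xi_n)=\int\omega(X_n,N_n^\perp)\,|N_n|\ \longrightarrow\ \int\omega(X_*,N_*^\perp)\,|N_*|=\int_D\omega(x,T_xD)+\int_C\omega(x,T_xC).$$
Thus $\Xi_n\to D\cup C$ as varifolds. ∎
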